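\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\AR}{\ensuremath{\mathsf{AR}}}
\newcommand{\ANR}{\ensuremath{\mathsf{ANR}}}
\newcommand{\LC}{\mathrm{LC}}

\begin{document}

\title[The converse to Smith's Theorem]{The converse to Smith's Theorem for compact absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove (1) that a compactum is the fixed point set of a semifree action of a given group of order $n>1$ on a finite-dimensional compact absolute retract if and only if it is finite-dimensional, acyclic mod $n$ and locally acyclic mod $n$. For compact Lie groups of positive dimension the same holds with integer coefficients. So the conditions of Smith theory are sufficient, with no hypothesis on the Shape or the fundamental group. We also prove (2) that if the order of a finite group is not a prime power, then every nonempty compactum is the fixed point set of an action of that group on the Hilbert cube. Finally, (3) for every nontrivial finite group, being the fixed point set of a semifree action on the Hilbert cube is not a Shape invariant, even among $3$-dimensional continua. Hence the characterization problem studied by van Mill and West has no solution in terms of \v Cech cohomology or any other invariants of Shape.
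\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A \emph{compactum} is a compact metrizable space, and $H^*$ denotes \v Cech cohomology.

An action of a group $G$ on a space $Z$ is \emph{semifree} if it is free on the complement of its fixed point set $Z^G$. We ask which compacta are, up to homeomorphism, fixed point sets of actions on compact absolute retracts (\AR's). The classical restrictions are a global one and a local one.

\begin{definition}
Let $\Lambda$ be $\Z$ or $\Z_n=\Z/n\Z$, $n>1$. A compactum $X$ is \emph{$\Lambda$-acyclic} if it is nonempty and $\tilde H^*(X;\Lambda)=0$. It is \emph{locally $\Lambda$-acyclic} (or cohomologically locally connected) if every compact neighborhood $U$ of a point contains a compact neighborhood $V$ of that point for which $\tilde H^*(U;\Lambda)\to\tilde H^*(V;\Lambda)$ is zero. A finite-dimensional compactum with both properties will be called a \emph{Smith continuum over $\Lambda$}.
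\end{definition}

Finite-dimensional compact \AR's are Smith continua, but there are much wilder examples. One is a null sequence of copies of a noncontractible acyclic polyhedron, wedged at a point. Another, over $\Z_n$, is the one-point compactification $\Sigma$ of the mapping telescope of
\begin{equation}\label{sigma}
   \{\mathrm{pt}\}\longleftarrow S^1\overset{z^n}\longleftarrow S^1\overset{z^n}\longleftarrow S^1\longleftarrow\cdots .
\end{equation}
Here $H^2(\Sigma;\Z)=\Z[\frac1n]$, so $\Sigma$ does not even have the Shape of a compact absolute neighborhood retract (\ANR).

By the theory of P.\ A.\ Smith \cite{Smith,Borel}, the fixed point set of a homeomorphism of prime period $p$ of a finite-dimensional compact \AR\ is a Smith continuum over $\Z_p$. Jones \cite{Jones} found the first converse: every $\Z_n$-acyclic finite complex is the fixed point set of a semifree $\Z_n$-action on a finite contractible complex. For noncyclic groups one meets a finiteness obstruction. It disappears if compact \ANR's are allowed in place of finite complexes, by work of Quinn \cite{Quinn} and of Cappell, Weinberger and Yan \cite[Theorem~4]{CWY}. In these results the fixed point set is an \ANR.

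Recently van Mill and West \cite{vMW} took up the search for necessary and sufficient conditions for semifree actions on the Hilbert cube $Q$. They proved that a compactum which is Shape equivalent to an \ANR\ fixed point set is itself a fixed point set. From this they obtained a converse to Smith's Theorem for compacta with the Shape of a compact \ANR\ \cite[Section~5]{vMW}.

Our main result is the full converse in finite dimensions.

\begin{theorem}\label{main}
Let $G$ be a nontrivial compact Lie group. Put $\Lambda=\Z_n$ if $G$ is finite of order $n$, and $\Lambda=\Z$ otherwise. For a compactum $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is the fixed point set of a semifree action of $G$ on a finite-dimensional compact \AR.
\item $X$ is a Smith continuum over $\Lambda$.
\end{enumerate}
Every such $X$ is also the fixed point set of a semifree action of $G$ on $Q$.
\end{theorem}

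Next we drop semifreeness. Floyd \cite{Floyd} showed that Smith's Theorem fails for period~6. Oliver \cite{Oliver} showed that for groups not of prime power order acting on finite contractible complexes, only a condition on the Euler characteristic survives. On \AR's not even that is left.

\begin{theorem}\label{allfinite}
Let $G$ be a nontrivial finite group and $X$ a nonempty compactum.
\begin{enumerate}
\item If $G$ is a $p$-group, then $X$ is the fixed point set of an action of $G$ on a finite-dimensional compact \AR\ if and only if $X$ is a Smith continuum over $\Z_p$.
\item If $|G|$ is not a prime power, then $X$ is the fixed point set of an effective action of $G$ on $Q$. If $\dim X<\infty$, then $Q$ may be replaced by a finite-dimensional compact \AR.
\end{enumerate}
\end{theorem}

For example, every nonempty compactum is the fixed point set of a homeomorphism of $Q$ of period~6.

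Last, we return to semifree actions on $Q$. There the local condition is no longer necessary, since every cell-like compactum is a fixed point set \cite{vMW}. This suggests that the answer should depend only on the Shape of $X$. It does not.

\begin{theorem}\label{notshape}
For every $n>1$ there are $3$-dimensional $\Z_n$-acyclic continua $X$ and $X'$ of the same Shape such that
\begin{enumerate}
\item every group of order $n$ acts semifreely on $Q$ with fixed point set $X'$, and
\item if $p$ is a prime dividing $n$, then $X$ is not the fixed point set of an action of $\Z_p$ on any compact \ANR.
\end{enumerate}
\end{theorem}

In particular, the \ANR\ hypothesis cannot be removed from either of the two results of van Mill and West quoted above. We do not obtain a characterization of the fixed point sets of semifree actions on $Q$; see Question~\ref{question}.

\subsection{Some theory of retracts}\label{retracts}
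We use the following known results.

\begin{enumerate}
\item[(R1)] \emph{A finite-dimensional compactum which is $\LC^1$ and locally $\Z$-acyclic is an \ANR.} Indeed, by universal coefficients it is locally acyclic in integral \v Cech homology. Hence it is $\LC^k$ for all $k$ by the local Hurewicz Theorem \cite{Hurewicz} (see also \cite{Newman}), and so it is an \ANR\ \cite[Chapter~V]{Borsuk}.

\item[(R2)] \emph{A compactum is an \ANR\ if it is locally an \ANR, or if for every $\varepsilon>0$ its identity map is $\varepsilon$-homotopic to a map that factors through an \ANR} \cite{Hanner}. \emph{Attaching one compact \ANR\ to another by a map defined on a closed \ANR\ subset yields an \ANR} \cite[Chapter~V]{Borsuk}.

\item[(R3)] \emph{If $Z$ is a locally compact separable \ANR, then $Z\times Q$ is homeomorphic to $K\times Q$ for a locally finite simplicial complex $K$; if $Z$ is a compact \AR, then $Z\times Q$ is homeomorphic to $Q$} (Edwards and Chapman, see \cite{Chapman}).
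\end{enumerate}

Let $CG$ be the cone over a nontrivial compact Lie group $G$. Then $(CG)^\infty$ is a Hilbert cube on which $G$ acts semifreely with a single fixed point \cite[Theorem~3.1]{vMW}. So by (R3), an action on a compact \AR\ $Z$ gives an effective action on the Hilbert cube $Z\times(CG)^\infty$ with the same fixed point set, and this preserves semifreeness. Multiplying by $CG$ alone makes an action effective and preserves finite-dimensionality. It is therefore enough to construct actions on \AR's.

\subsection{Methods and organization}
Section~\ref{semifree} contains the classical implication of Theorem~\ref{main} and the case $\dim G>0$, which is short. The main work is in Section~\ref{finite}. As in \cite{Jones,Wall}, we attach free cells to $X$, but we need infinitely many of them, of bounded dimension and with diameters tending to $0$. The difficulty is to stop in some dimension. We encode Smith's two conditions as the contractibility mod $n$ of one chain complex in a category of infinite matrices. We then lift isomorphisms in that category from $\Z_n$ to $\Z$, with the help of the continuously controlled $K$-theory of \cite{ACFP,CP}.

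Theorem~\ref{allfinite} is proved in Section~\ref{arbitrary}; its second part rests on the telescopes of Conner and Floyd \cite{CF}. Theorem~\ref{notshape} is proved in Section~\ref{shape}. There equivariant $K$-theory limits how fast the support of a class may grow when the class is repeatedly divided by $p$.

\section{Preliminaries}\label{preliminaries}

A Smith continuum is connected and locally connected, by the conditions in degree $0$. A Smith continuum over $\Z_a$ and over $\Z_b$ is one over $\Z_{ab}$: use the exact coefficient sequence and, for the local condition, compose two restrictions. So a Smith continuum over $\Z_p$ for all primes $p\mid n$ is one over $\Z_n$.

A real function on a countable set \emph{tends to $0$} if for each $\varepsilon>0$ its absolute value exceeds $\varepsilon$ at only finitely many points.

Let $X$ be a closed subset of a compactum $B$. Let $W$ be a locally compact separable metrizable $G$-space and $q:W\to B\setminus X$ a proper invariant map. With $W\cup\{\infty\}$ the one-point compactification, put
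$$
   \hat W=\{(w,q(w)):w\in W\}\cup(\{\infty\}\times X)\subseteq (W\cup\{\infty\})\times B.
$$
This is a compactum, which we write as $W\cup X$. The map $q$ extends by the identity of $X$, and the preimages of the neighborhoods of $x\in X$ in $B$ form a neighborhood base at $x$ in $\hat W$. The action extends by the trivial action on $X$. If $W$ and $X$ are finite-dimensional, then so is $\hat W$, by the countable sum theorem.

In Sections~\ref{semifree} and~\ref{finite}, when a finite-dimensional $X$ is to be realized, we take
$$
   X\subseteq[0,1]^{d-1}\times\{0\}\subseteq B=[0,1]^d,\qquad N=B\setminus X .
$$
A \emph{ball} is the intersection of $B$ with a Euclidean ball centered in $B$. If $O$ is a ball, then $O\cap N$ is star-shaped about any of its points with positive last coordinate, hence contractible. If $O$ is a closed ball centered in $X$, then
\begin{equation}\label{ball}
   H^i_c(O\setminus X;\Lambda)=H^i(O,O\cap X;\Lambda)\cong\tilde H^{i-1}(O\cap X;\Lambda),
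\end{equation}
naturally with respect to restriction. Note that $B$ itself is such a ball.

\section{Semifree actions on finite-dimensional absolute retracts}\label{semifree}

\subsection{Necessity of Smith's conditions}
The following is classical Smith theory, cf.\ \cite{Borel}. We include the short proof.

\begin{proposition}\label{necessity}
Let $(\Gamma,\Lambda)$ be $(\Z_p,\Z_p)$ with $p$ prime, or $(S^1,\Z)$. If $\Gamma$ acts semifreely on a Smith continuum $Z$ over $\Lambda$, then $Z^\Gamma$ is a Smith continuum over $\Lambda$.
\end{proposition}

\begin{proof}
Let $m=\dim Z$, and let $H^*_\Gamma$ be Borel cohomology with coefficients in $\Lambda$. The orbit map has local sections off $Z^\Gamma$, so $\dim Z/\Gamma\le m$. Hence for compact invariant $U$ we have $H^i_\Gamma(U,U^\Gamma)=H^i(U/\Gamma,U^\Gamma)=0$ for $i>m$. Since $H_\Gamma^*(Z)=H^*(B\Gamma)$, it follows that $Z^\Gamma\ne\emptyset$. For $x\in U^\Gamma$ and $i>m$ we get natural isomorphisms
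$$
   H^i_\Gamma(U,x)\cong\bigoplus_a H^a(U^\Gamma,x)\otimes H^{i-a}(B\Gamma).
$$
Each $H^a(U^\Gamma,x)$ with $a\le m$ occurs as a summand for $i=m+1$ or $i=m+2$. Taking $U=Z$ shows that $Z^\Gamma$ is acyclic.

Inside a given neighborhood of $x$, choose compact invariant neighborhoods $U_0\supseteq\dots\supseteq U_{m+3}$ such that each restriction $H^*(U_j,x)\to H^*(U_{j+1},x)$ is zero. Each restriction is then zero on the $E_2$-term of the Borel spectral sequence, so it raises the filtration on $H^*_\Gamma$. The composite is therefore zero in degrees $\le m+2$. Thus $H^*(U_0^\Gamma,x)\to H^*(U_{m+3}^\Gamma,x)$ is zero.
\end{proof}

In a semifree action all nontrivial subgroups have the same fixed point set. A group of order $n$ contains $\Z_p$ for each prime $p\mid n$, and a compact Lie group of positive dimension contains $S^1$. This proves (1)$\Rightarrow$(2) in Theorem~\ref{main}.

\subsection{Recognizing an absolute retract}
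The converse will be reduced to the next lemma.

\begin{lemma}\label{recognition}
Let $W$ be a finite-dimensional locally compact separable \ANR\ with a free $G$-action, and let $q:W\to N$ be proper and invariant. Suppose that:
\begin{enumerate}
\item[(a)] $q$ has a (nonequivariant) section, by which we regard $N\subseteq W$ and $B\subseteq\hat W$.
\item[(b)] $W$ is simply connected, and every ball $O$ about a point $x\in X$ contains a ball $O'$ about $x$ such that all maps of $S^0$ and $S^1$ into $W\cap q^{-1}(O')$ are null-homotopic in $W\cap q^{-1}(O)$.
\item[(c)] $H^*(\hat W,B;\Z)=0$, and every compact neighborhood $U$ of $x\in X$ in $\hat W$ contains another, $V$, such that $H^*(U,U\cap B;\Z)\to H^*(V,V\cap B;\Z)$ is zero.
\end{enumerate}
Then $\hat W$ is a finite-dimensional compact \AR\ on which $G$ acts semifreely with fixed point set $X$.
\end{lemma}

\begin{proof}
Fix a metric on $\hat W$. By (a), $W$ is dense. By (b) and compactness, $W$ is uniformly locally $0$- and $1$-connected. So a map $f$ of $S^0$ or $S^1$ into $\hat W$ is a uniform limit of maps $f_j$ into $W$, and we may assume that $f_j$ and $f_{j+1}$ are $2^{-j}$-homotopic. Concatenating these homotopies, we see that $f$ can be moved into $W$ by an arbitrarily small homotopy. Hence $\hat W$ is $\LC^1$ and simply connected.

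Let $U$ be a compact neighborhood of $x\in X$. Choose a smaller one, $U'$, such that $U'\cap B$ contracts in $U\cap B$. The restriction to $U'$ of a class in $\tilde H^*(U;\Z)$ comes from $H^*(U',U'\cap B;\Z)$. By (c), all such classes vanish on one smaller neighborhood. So $\hat W$ is locally $\Z$-acyclic, and it is an \ANR\ by (R1). It is simply connected and, by (c), acyclic. Hence it is an \AR.
\end{proof}

\subsection{Groups of positive dimension}
Let $X$ be a Smith continuum over $\Z$. The join $E=G*G*G$ is a simply connected compact polyhedron with a free $G$-action. Pick $e_0\in E$, and let $q$ be the projection of $W=N\times E$, with section $N\times\{e_0\}$. Conditions (a) and (b) of Lemma~\ref{recognition} are clear.

If $U$ is the preimage in $\hat W$ of a closed ball $O$ centered in $X$, then
$$
   H^*(U,U\cap B;\Z)=H_c^*\big((O\setminus X)\times(E\setminus\{e_0\});\Z\big).
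$$
For $O=B$ this vanishes, by \eqref{ball} and the K\"unneth Theorem. In general choose concentric balls $O\supseteq O'\supseteq O''$ such that both restrictions on the groups \eqref{ball} are zero. Both are then zero on the outer terms of the K\"unneth sequence, so their composite is zero on the middle term. This gives (c), and proves Theorem~\ref{main} when $\dim G>0$.

\section{Semifree actions of finite groups}\label{finite}

\emph{In this section $G$ is a finite group of order $n>1$ and $X$ is a Smith continuum over $\Z_n$.} Nothing is now assumed about the integral cohomology of $X$.

\subsection{Controlled matrices}
A \emph{configuration} is a countable set $S$, each element of which has a \emph{position} in $N$, such that only finitely many elements lie in any compact subset of $N$. We write $|s-t|$ for the distance between positions.

For $R=\Z$ or $\Z_n$ we define an additive category $\cA(R)$. Its objects are the full products $R^S$, where $S$ is a configuration. A morphism $f:R^S\to R^T$ is a matrix $(f_{ts})$ whose \emph{radius}
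$$
   r_f(s)=\sup\{|s-t|:f_{ts}\neq0\}\qquad(\sup\emptyset=0)
$$
tends to $0$. Each $t$ has positive distance from $X$, so the rows of $f$ are finite. It follows that $f$ acts on $R^S$ and that a product of morphisms is a morphism. The columns may be infinite. Let $\cB(R)$ be the subcategory of the matrices with finite columns. In both categories a morphism over $\Z_n$ lifts to a morphism over $\Z$ with the same zero entries.

A matrix lies in $\cB(R)$ precisely when for each $\varepsilon>0$ it has only finitely many nonzero entries with $|s-t|>\varepsilon$. So $\cB(R)$ is the category of geometric $R$-modules with continuous control at $X$. Up to equivalence it depends only on $X$, and in \cite{CP} it is denoted by $\cB(CX,X;R)$. We quote one result about it, due to Anderson, Connolly, Ferry and Pedersen \cite{ACFP} and Carlsson and Pedersen \cite[Section~1]{CP}.

\begin{theorem}\label{steenrod}
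The groups $\tilde h_i(X)=K_{i+1}(\cB(CX,X;R))$ form a reduced Steenrod homology theory on compacta, with $\tilde h_i(S^0)=K_i(R)$ for all $i\in\Z$. In particular, if $X$ is the limit of an inverse sequence of compact polyhedra $X_j$, there is an exact sequence
$$
   0\to{\varprojlim}^1\,\tilde h_1(X_j)\to\tilde h_0(X)\to\varprojlim\tilde h_0(X_j)\to0 .
$$
\end{theorem}

\subsection{Lifting isomorphisms}
We write $1_T$ for the identity of $R^T$.

\begin{lemma}[Lifting]\label{lifting}
For every isomorphism $\alpha$ in $\cA(\Z_n)$ there is a configuration $T$ such that $\alpha\oplus1_T$ is the reduction of an isomorphism in $\cA(\Z)$.
\end{lemma}

\begin{proof}
We proceed in three steps of increasing generality.

\begin{step}
$\alpha$ is an automorphism in $\cB(\Z_n)$.
\end{step}

Let $X_j$ be a decreasing base of connected compact polyhedral neighborhoods of $X$ in $B$. The Artinian ring $\Z_n$ has no negative $K$-groups \cite[Chapter~XII]{Bass}. Hence for $R=\Z_n$ we have $\tilde h_0(X_j)=0$ and $\tilde h_1(X_j)=H_1(X_j;\Z)\otimes K_0(\Z_n)$. As $X$ is locally connected, for $l$ large every loop in $X_l$ is homotopic in $X_j$ to a loop in $X$. So the sequence $\tilde h_1(X_j)$ is Mittag-Leffler, and Theorem~\ref{steenrod} gives $K_1(\cB(\Z_n))=0$.

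Thus some $\alpha\oplus1$ is a product of commutators \cite[Chapter~VII]{Bass}. By the Whitehead Lemma, after adding another identity it is a product of block matrices of the forms $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$. Each of these lifts to an automorphism over $\Z$.

\begin{step}
$\alpha$ is an automorphism of $\Z_n^S$ in $\cA(\Z_n)$.
\end{step}

Partition $S$ into finite sets $S_0,S_1,\dots$. Let $M_j$ be the submodule of vectors supported on $S_j\cup S_{j+1}\cup\cdots$, and let $p_j$ be the coordinate projection onto $M_j$. Since rows are finite, we can choose the partition so that
$$
   \alpha^{\pm1}M_{j+1}\subseteq M_j\quad(j\ge0),\qquad r_{\alpha^{\pm1}}\le2^{-j}\ \text{ on }S_j\quad(j\ge1).
$$
For $j\ge1$ we have $M_{j+1}\subseteq\alpha M_j\subseteq M_{j-1}$. So $\alpha p_j\alpha^{-1}$ induces a projection of $M_{j-1}/M_{j+1}$ onto $\alpha M_j/M_{j+1}$. Consequently
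$$
   e_j=p_{j+1}+(p_{j-1}-p_{j+1})\,\alpha p_j\alpha^{-1}\,(p_{j-1}-p_{j+1})
$$
is a projection onto $\alpha M_j$. Put $e_0=1$, and observe that $e_je_{j+2}=e_{j+2}e_j=e_{j+2}$.

For even $j$ let $f_j=e_j-e_{j+2}$ and $g_j=p_j-p_{j+2}$. These are two families of orthogonal projections, each with sum $1$. The isomorphism $M_j/M_{j+2}\to\alpha M_j/\alpha M_{j+2}$ induced by $\alpha$ corresponds to the isomorphism $f_j\alpha g_j$ from the image of $g_j$ to the image of $f_j$, with inverse $g_j\alpha^{-1}f_j$. Hence the matrices
$$
   \beta=\sum_{j\text{ even}}f_j\alpha g_j\qquad\text{and}\qquad\sum_{j\text{ even}}g_j\alpha^{-1}f_j
$$
are inverse to each other. Their $j$-th terms involve only rows and columns from $S_{j-1}\cup\dots\cup S_{j+2}$. Each term is a signed sum of products of coordinate projections and at most three factors $\alpha^{\pm1}$. So $\beta^{\pm1}$ has finite columns and radius $O(2^{-j})$ on $S_j$. Thus $\beta$ is an automorphism in $\cB(\Z_n)$, and Step~1 applies to it.

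Write $\beta^{-1}\alpha=1-\nu$. By construction $\nu M_j\subseteq M_{j+2}$ for even $j$, and $r_\nu=O(2^{-j})$ on $S_j$. Let $\tilde\nu$ be an integral lift with the same zero entries. In $\sum_{i\ge0}\tilde\nu^i$ each entry is a finite sum, and the radius on $S_j$ is $O(\sum_i2^{-j-2i})=O(2^{-j})$. So $1-\tilde\nu$ is invertible in $\cA(\Z)$. This settles the case of $\alpha=\beta(1-\nu)$.

\begin{step}
$\alpha:\Z_n^S\to\Z_n^{S'}$ is arbitrary.
\end{step}

After adding an identity we may assume that $S$ and $S'$ both accumulate at every point of $X$. Match $S$ with $S'$ by going back and forth: at the $i$-th move, match the first unused element $s$ on one side with an unused element on the other side within $\operatorname{dist}(s,X)+\frac1i$ of it. The matrix of this bijection is an isomorphism in $\cA(\Z)$. Composing $\alpha$ with its reduction brings us to Step~2.
\end{proof}

\subsection{A finite free model}
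Triangulate $N$ by a locally finite complex in which the diameters of the simplices tend to $0$, and position each simplex at its barycenter. Let $C$ be the complex of all (possibly infinite) integral chains. It is a finite complex in $\cA(\Z)$. A bar will denote reduction mod $n$. Smith's two conditions enter here.

\begin{lemma}\label{contractible}
$\bar C$ is contractible in $\cA(\Z_n)$.
\end{lemma}

\begin{proof}
Let $K\subseteq B$ be compact with $K\setminus X$ a subcomplex of $N$. Infinite chains are dual to finite cochains, and $\Z_n$ is self-injective. So the homology of the infinite mod $n$ chains on $K\setminus X$ is the $\Z_n$-dual of $H^*(K,K\cap X;\Z_n)$. Taking $K=B$, we see from \eqref{ball} that every cycle of $\bar C$ bounds.

Each point of $X$ has a base of neighborhoods $K$ of this kind, which we may interleave with balls. By \eqref{ball} and compactness, for every $\varepsilon>0$ there is a $\delta>0$ such that a cycle supported within $\delta$ of a point of $X$ bounds a chain supported within $\varepsilon$ of that point.

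Define a contraction $h$ by induction on the dimension of a simplex $\sigma$. The chain $\sigma-h\partial\sigma$ is a cycle. Let $h\sigma$ be a chain that it bounds, chosen so that its radius about $\sigma$ exceeds the infimum of the possible radii by at most $\operatorname{dist}(\sigma,X)$. By the previous paragraph and induction, $r_h$ tends to $0$.
\end{proof}

A \emph{free object} is an object $\Z G\otimes\Z^S=\Z^{G\times S}$ of $\cA(\Z)$ with its obvious $G$-action, where $(g,s)$ has the position of $s$. Every morphism from $\Z^S$ to an object with $G$-action extends uniquely to an equivariant morphism on $\Z G\otimes\Z^S$. All complexes below vanish in negative degrees.

The formula in the next proof is a chain-level form of the fact that the Swan module \cite{Swan} of an integer congruent to $1$ mod $n$ is free.

\begin{proposition}\label{model}
There are a finite complex $F$ of free objects and equivariant morphisms, and an invariant chain map $a:F\to C$ which is a chain equivalence in $\cA(\Z)$.
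\end{proposition}

\begin{proof}
Call a complex \emph{elementary} if it is a finite direct sum of two-term complexes $1_T:R^T\to R^T$. We recall why a finite contractible complex $D$ becomes isomorphic to an elementary one after an elementary one is added. This is clear if $D$ has two terms. Otherwise let $D_i$ be its lowest term and $h$ a contraction. Add $1:D_i\to D_i$ in degrees $i+2$ and $i+1$, and change coordinates in $D_{i+1}\oplus D_i$ by the involution $(x,y)\mapsto(x-h\partial x+hy,\partial x)$. This splits off $1:D_i\to D_i$ in degrees $i+1$ and $i$, and leaves a shorter contractible complex.

By Lemma~\ref{contractible} there are therefore elementary integral complexes $E'$ and $E$ and an isomorphism of complexes $\bar C\oplus\bar E'\to\bar E$. By the Lifting Lemma, after adding the same elementary complex to $E'$ and $E$, it lifts in each degree to an isomorphism over $\Z$. Use these lifts to transport the differential. We get
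$$
   C\oplus E'\cong(E,\ \partial_E+n\phi)
$$
with $\phi$ in $\cA(\Z)$. As this differential has square $0$, we have $\partial_E\phi+\phi\partial_E+n\phi^2=0$.

Let $\omega=\sum_{g\in G}g$. It is central in $\Z G$ and $\omega^2=n\omega$. Hence
$$
   F=(\Z G\otimes E,\ 1\otimes\partial_E+\omega\otimes\phi)
$$
is a complex of free objects. The augmentation $\Z G\to\Z$ gives an invariant chain map $F\to(E,\partial_E+n\phi)$, which is a split epimorphism in each degree. Its kernel is $I\otimes E$, where $I$ is the augmentation ideal. Since $\omega I=0$, the kernel has differential $1\otimes\partial_E$ and is contractible. So this map is a chain equivalence. Compose it with the projection onto $C$.
\end{proof}

Let $EG$ be a contractible free $G$-CW complex with finite skeleta, and let $e_0$ be a vertex. Let $P$ be the complex of possibly infinite cellular chains of $N\times EG$, the cell $\sigma\times e$ having the position of $\sigma$. Each $P_i$ is a free object. Identify $C$ with the chains of $N\times\{e_0\}$, and let $\epsilon:P\to C$ be induced by the projection. A chain contraction of $EG$ to $e_0$ gives morphisms $\kappa:P_i\to P_{i+1}$ with
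\begin{equation}\label{kappa}
   \partial\kappa+\kappa\partial=1-\epsilon,\qquad\epsilon\kappa=0,\qquad\kappa\epsilon=0 .
\end{equation}

\begin{lemma}\label{top}
There are $k\ge d+2$, free objects $F'$ and $F''$, and an equivariant morphism $\psi$ such that
$$
   Y:\qquad F'\overset{\psi}\longrightarrow P_k\oplus F''\overset{(\partial,0)}\longrightarrow P_{k-1}\longrightarrow\cdots\longrightarrow P_0
$$
is a complex and $Y/C$ is contractible in $\cA(\Z)$.
\end{lemma}

\begin{proof}
Define an equivariant $\theta:F\to P$ by induction on the degree, putting $\theta s=as+\kappa\theta\partial s$ on free generators $s$. By \eqref{kappa} it is a chain map with $\epsilon\theta=a$. Hence it is a chain equivalence, and its mapping cone $D$ has a contraction $h$ in $\cA(\Z)$. As $D$ consists of free objects, the inductive formula $\eta s=h(s-\eta\partial s)$ on free generators defines an equivariant contraction $\eta$.

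Let $J_i\subseteq D_i$ be the module of cycles. The morphisms $\partial$ and $\eta$ give splittings $D_i\cong J_i\oplus J_{i-1}$. Choose $k\ge d+2$ so large that $D_i=P_i$ for $i\ge k-1$, and put
$$
   F'=D_k\oplus D_{k-2}\oplus\cdots,\qquad F''=D_{k-1}\oplus D_{k-3}\oplus\cdots .
$$
Then $F'\cong J_k\oplus J_{k-1}\oplus\dots\oplus J_0\cong J_k\oplus F''$. These isomorphisms and their inverses are built from $\partial$ and $\eta$. So we obtain an equivariant morphism $\psi:F'\to P_k\oplus F''$ with image $J_k\oplus F''$, and a morphism $\psi'$ with $\psi'\psi=1$. A contraction of $Y/C$ is given by $\kappa$ in degrees below $k$, and by $(x,u)\mapsto\psi'(x-\kappa\partial x,u)$ in degree $k$.
\end{proof}

\subsection{Attaching the cells}
The columns of $\psi$ may be infinite, so they cannot serve as boundaries of cells. We spread each of them over a tree of cells.

\begin{lemma}\label{tree}
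Let $\chi:\Z^S\to\Z^T$ be a morphism in $\cA(\Z)$. There are a configuration $S^+=S\sqcup S^\circ$ and morphisms $\tau:\Z^{S^+}\to\Z^{S^+}$ and $\gamma:\Z^{S^+}\to\Z^T$ in $\cB(\Z)$ such that $1-\tau$ is invertible in $\cA(\Z)$ and $\gamma(1-\tau)^{-1}$ equals $\chi$ on $\Z^S$.
\end{lemma}

\begin{proof}
Take nested partitions of $B$ into dyadic cubes, those of level $l$ having side $2^{-l}$. Fix $s\in S$, and list as $t_1,t_2,\dots$ the finitely or infinitely many $t$ with $\chi_{ts}\ne0$. We form a tree with root $s$, to which we associate the cube $B$ of level $0$. Its vertices of level $l\ge1$ are the pairs $(s,c)$, where $c$ is a cube of level $l$ containing infinitely many $t_i$. The edges are given by inclusion of cubes of consecutive levels.

Give $(s,c)$ the position of some $t_i$ in $c$ with $i\ge l$. Let $S^\circ$ be the set of all these pairs, for all $s$. As $\chi$ has finite rows, each $t\in T$ is used only finitely often. So $S^\circ$ is a configuration.

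Assign $t_i$ to the deepest vertex of level $\le i$ in the tree of $s$ whose cube contains it. If that vertex has level $l$, then either $i=l$, or $t_i$ lies in a cube of level $l+1$ containing only finitely many terms of the list. So each vertex receives finitely many $t_i$. For a vertex $v$, let $\tau v$ be the sum of its children, and let $\gamma v=\sum\chi_{t_is}t_i$, summed over the $t_i$ assigned to $v$. Then $(1-\tau)^{-1}v$ is the sum of $v$ and all its descendants, so $\gamma(1-\tau)^{-1}s=\chi s$.

At a vertex with cube $c$ in the tree of $s$, the radii of $\tau$, $\gamma$ and $(1-\tau)^{-1}$ are at most $\min\{2r_\chi(s),\operatorname{diam}c\}$. This tends to $0$ on $S^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $(2)\Rightarrow(1)$, for finite $G$]
Write $F'=\Z G\otimes\Z^S$ and $F''=\Z G\otimes\Z^{S''}$. Apply Lemma~\ref{tree} to
$$
   \chi=(\kappa\oplus1)\psi|_{\Z^S}:\Z^S\to P_{k+1}\oplus F''.
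$$
Note that $(\partial\oplus1)\chi=\psi|_{\Z^S}$, by \eqref{kappa}.

\setcounter{step}{0}
\begin{step}
Construction of $W$.
\end{step}

Let $W_0$ be the $k$-skeleton of $N\times EG$, and let $q:W_0\to N$ be the projection. For each $v\in S''\sqcup S^\circ$ choose a vertex $b_v$ of a simplex of $N$ containing the position of $v$. Wedge a free orbit of $k$-spheres onto $W_0$ at the points $(b_v,ge_0)$, $g\in G$. Call the result $W_1$, and let $q$ be constant on each new sphere. The $k$-chains of $W_1$ are $P_k\oplus F''\oplus(\Z G\otimes\Z^{S^\circ})$.

Let $\pi:\Z^{S^+}\to\Z^{S^\circ}$ be the coordinate projection. For $v\in S^+$ consider the finite $k$-cycle
$$
   z_v=(\partial\oplus1)\gamma v+1\otimes\pi(1-\tau)v .
$$
It is an integral combination of new spheres and of attaching spheres of $(k+1)$-cells of $N\times EG$. Their $q$-images lie in a ball about $v$ whose radius tends to $0$. The intersection of a ball with $N$ is connected, and so is the $1$-skeleton of $EG$. Joining the spheres by edge paths, we can therefore represent $z_v$ by a map $a_v:S^k\to W_1$ whose $q$-image lies in a ball $O_v$ about $v$, with radius still tending to $0$.

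Attach a free orbit of $(k+1)$-cells along the maps $ga_v$, $g\in G$, and extend $q$ invariantly over them with values in the contractible set $O_v\cap N$. Doing this for all $v\in S^+$ gives a free $G$-CW complex $W$ of dimension at most $k+1$. The new cells belonging to $v$ are given the position of $v$.

A compact subset of $N$ meets the $q$-images of only finitely many closed cells. So $W$ is locally finite, hence a locally compact \ANR, and $q$ is proper. By induction on dimension we also get:
\begin{enumerate}
\item[$(*)$] the $q$-image of the smallest subcomplex containing a cell lies within a distance tending to $0$ of the position of that cell.
\end{enumerate}

\begin{step}
Conditions (a) and (b) of Lemma~\ref{recognition}.
\end{step}

The section is $N\times\{e_0\}$. Since $k\ge3$, the complexes $W$ and $N\times EG$ have the same $2$-skeleton, so $W$ is simply connected. Given a map of $S^0$ or $S^1$ into $W$ near $x\in X$, push it into the $1$-skeleton. Contract it in $(O\cap N)\times EG$ for a small ball $O$ about $x$, and push the contraction into the $2$-skeleton. By $(*)$, all of this takes place near $x$.

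\begin{step}
Condition (c).
\end{step}

Let $C(W)$ be the complex of possibly infinite cellular chains of $W$. Change coordinates in degree $k+1$ by the automorphism $1\otimes(1-\tau)^{-1}$ of $\Z G\otimes\Z^{S^+}$. On free generators the top differential becomes
$$
   v\longmapsto(\partial\oplus1)\gamma(1-\tau)^{-1}v+1\otimes\pi v ,
$$
which is $\psi v$ for $v\in S$. In these coordinates $Y$ is a subcomplex of $C(W)$, split in each degree. The quotient is the two-term complex given by the identity of $\Z G\otimes\Z^{S^\circ}$. By Lemma~\ref{top}, $C(W)/C$ therefore has a contraction $h$ in $\cA(\Z)$.

For a subcomplex $L$ of $W$ let $\hat L$ be its closure in $\hat W$. The group $H^*(\hat L,\hat L\cap B;\Z)=H^*_c(L\setminus N;\Z)$ is computed from the finite cellular cochains of $(L,L\cap N)$. Since $h$ has finite rows, its transpose takes finite cochains to finite cochains. Taking $L=W$ gives $H^*(\hat W,B;\Z)=0$.

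By $(*)$, each $x\in X$ has a base of neighborhoods of the form $\hat L$. Given one, there is a smaller one, $\hat L'$, such that $h\sigma$ is supported in $L$ for every cell $\sigma$ of $L'$ outside $N$; this is because $r_h$ tends to $0$. The transpose of $h$ is then a null-homotopy of the restriction from the finite cochains of $(L,L\cap N)$ to those of $(L',L'\cap N)$. This proves (c), and Lemma~\ref{recognition} completes the proof.
\end{proof}

\section{From semifree to arbitrary actions of finite groups}\label{arbitrary}

Part (1) of Theorem~\ref{allfinite} is now immediate. Necessity follows from Proposition~\ref{necessity} by induction on $|G|$, using a central subgroup of order $p$. Sufficiency follows from Theorem~\ref{main}, because a Smith continuum over $\Z_p$ is one over $\Z_{|G|}$.

For part (2) we need a known lemma. It goes back to Conner and Floyd \cite{CF} for cyclic groups; see also \cite{Bartsch}.

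\begin{lemma}\label{degreezero}
If $|G|$ is not a prime power, there are an orthogonal $G$-sphere $S$ with $S^G=\emptyset$, a null-homotopic equivariant map $f:S\to S$, and a point $s_0$ with $f(s_0)=s_0$.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere in the orthogonal complement of the constants in $\mathbb{C}G$. A Sylow subgroup $\Gamma$ is proper, so it is the isotropy group of some $y\in S$. As a $\Gamma$-space, $S$ is the one-point compactification of its tangent space at $y$, and this tangent space contains a trivial summand. So there are $\Gamma$-maps $(S,y)\to(S,y)$ of every degree $m$.

Pinch off a sphere inside a small $\Gamma$-invariant disc about $y$, apply such a map to it, and extend equivariantly over the translates of the disc. This changes the degree of the identity by $m[G:\Gamma]$. Do this for one Sylow subgroup for each prime, using disjoint small discs. The indices have greatest common divisor $1$, so we can reach degree $0$. Take $s_0$ outside the discs.
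\end{proof}

\begin{proof}[Proof of Theorem~\ref{allfinite}(2)]
Write $X$ as the limit of an inverse sequence $g_j:X_{j+1}\to X_j$ of compact polyhedra, with $X_0$ a point. If $\dim X<\infty$, take them of bounded dimension. Let $T$ be the mapping telescope. Its natural compactification $T\cup X$ is an \AR\ \cite{Krasinkiewicz}.

Let $W$ be the telescope of the maps $g_j\times f:X_{j+1}\times S\to X_j\times S$, and let $q:W\to T$ be the projection. Form $\hat W=W\cup X$ as in Section~\ref{preliminaries}, with $B=T\cup X$. Its fixed point set is $X$. Using $s_0$, we regard $T\cup X$ as a subset of $\hat W$.

We claim that $\hat W$ is an \ANR. Let $c:S\to S$ be the constant map to $s_0$. Let $W_m$ be the telescope in which $f$ is replaced by $c$ for all $j\ge m$. The maps $g_j\times f$ and $g_j\times c$ are homotopic over $X_j$. So their mapping cylinders are homotopy equivalent over $X_j$, relative to both ends. This gives a (nonequivariant) homotopy equivalence $W\simeq W_m$.

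Let $A_m$ be the union of $T$ and the part of $W$ from $X_0\times S$ to $X_m\times S$. Then $W_m$ consists of $A_m$ and the spaces $X_{j+1}\times CS$, $j\ge m$, each attached to $T$ along $X_{j+1}\times C\{s_0\}$. Deforming the cone $CS$ to the arc $C\{s_0\}$ deforms $W_m$ to $A_m$.

All these maps and homotopies are stationary on the first $m$ cylinders. For $j\ge m$, the resulting homotopy of $W$ keeps a point of the cylinder of $g_j\times f$ in that cylinder or the preceding one, and preserves its coordinate in $X_{j-1}$ (if $j\ge1$). So everything extends by the identity over $X$. We obtain homotopy equivalences $\hat W\simeq A_m\cup X$ for which the tracks in $\hat W$ become uniformly small as $m\to\infty$. By (R2), $A_m\cup X$ is an \ANR, and hence so is $\hat W$. The case $m=0$ shows that the inclusion of $S=X_0\times S$ in $\hat W$ is a homotopy equivalence.

Pick $x_0\in X$, and apply the same construction to the sequence of its coordinates. This gives an invariant compact \ANR\ $W_*$ with $S\subseteq W_*\subseteq\hat W$ and $W_*\cap X=\{x_0\}$, and both inclusions are homotopy equivalences. So $\hat W/W_*$ is a contractible compact \ANR, that is, an \AR. Its fixed point set is $X$, and it is finite-dimensional if $X$ is. Now apply the remarks in Section~\ref{retracts}.
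\end{proof}

\section{Fixed-point sets in the Hilbert cube and Shape}\label{shape}

\subsection{Two continua of the same Shape}
Our examples are assembled from infinitely many mapping tori of the kind considered in \cite[Example~1]{CWY}.

Fix $n>1$, and let $\Sigma$ be the compactified telescope of \eqref{sigma}, based at $\infty$. For $l\ge1$ let $U_l\subseteq\Sigma$ consist of the $l$-th circle and everything beyond it, and put $\Sigma_l=\Sigma/U_l$. Then $\Sigma_1=S^2$, each $\Sigma_l$ is homotopy equivalent to $S^2$, the collapse $\Sigma_{l+1}\to\Sigma_l$ has degree $n$, and $\Sigma=\varprojlim\Sigma_l$. So $\Sigma$ is $\Z_n$-acyclic. Consequently $\tilde H^*(U_l;\Z_n)\cong\tilde H^{*+1}(\Sigma_l;\Z_n)$, and the restriction from $U_l$ to $U_{l+1}$ is zero. Thus $\Sigma$ is a Smith continuum over $\Z_n$. Taking $n$-th powers on all circles defines compatible pointed self-maps $\mu$ of $\Sigma$ and of the $\Sigma_l$, the latter of degree~$n$.

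Let $Y$ be $\Sigma$ or some $\Sigma_l$. For $i\ge1$ consider the self-map of a wedge of $i$ copies of $Y$ that takes each copy identically to the next, and the last copy to the first by $\mu$. Let $T_i(Y)$ be its mapping torus. It retracts to the circle $S^1$ through the base point. Using these retractions, put
$$
   T(Y)=\varprojlim_j\ T_1(Y)\cup_{S^1}\dots\cup_{S^1}T_j(Y).
$$
This is the mapping torus of a self-map $\phi$ of the wedge $Y_\infty$ of a null sequence of copies of $Y$.

We also need a finite acyclic $2$-complex $A$ containing a circle $S^1$, and a finite cover $A'\to A$ that retracts onto a lift of this circle. Take the wedge of two copies of the $2$-dimensional spine of the Poincar\'e homology sphere. Its fundamental group is a free product of two nontrivial finite groups, so it has a nontrivial free subgroup of finite index. Attach the mapping cylinder of a loop representing a basis element of that subgroup. The free end of the cylinder and the cover belonging to the subgroup are as required.

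Now define the $3$-dimensional continua
$$
   X=A\cup_{S^1}T(S^2),\qquad X'=A\cup_{S^1}T(\Sigma).
$$

\begin{lemma}\label{examples}
$X'$ is a Smith continuum over $\Z_n$, and it has the Shape of $X$.
\end{lemma}

\begin{proof}
The wedge $\Sigma_\infty$ is $\Z_n$-acyclic. It is also locally $\Z_n$-acyclic, since a basic neighborhood of the wedge point is a wedge of finitely many sets $U_l$ and a copy of $\Sigma_\infty$. The retraction $X'\to A$ has $\Z_n$-acyclic fibers, so $X'$ is $\Z_n$-acyclic by the Vietoris--Begle Theorem.

A point of $T(\Sigma)$ has basic neighborhoods of the form $K\times[a,b]$ or, on the gluing fiber, $(K\times[0,\delta])\cup(\phi^{-1}(K)\times[1-\delta,1])$, where $K$ is a compact neighborhood in $\Sigma_\infty$. These deform to $K$. At a point of $S^1$ we add a contractible neighborhood in $A$ along an arc, which does not change the cohomology. So $X'$ is locally $\Z_n$-acyclic.

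The fundamental group of $T_i(\Sigma_l)$ is infinite cyclic. For a suitable generator $t$, the reduced homology of its universal cover is $\Z[t^{\pm1}]/(t^i-n)$, in degree $2$. On this module the map $T_i(\Sigma_{l+1})\to T_i(\Sigma_l)$ induces multiplication by the unit $n$. So that map is a homotopy equivalence, and it is the identity on $S^1$. Hence the maps
$$
   A\cup T_1(\Sigma_j)\cup\dots\cup T_j(\Sigma_j)\longrightarrow A\cup T_1(S^2)\cup\dots\cup T_j(S^2)
$$
are homotopy equivalences of compact \ANR's. Their inverse limit is a Shape equivalence $X'\to X$.
\end{proof}

Together with Theorem~\ref{main}, this proves all of Theorem~\ref{notshape} except (2).

\subsection{Supports in infinite cyclic covers}
From now on $K^*$ denotes complex $K$-theory with compact supports, and $K^*_\Gamma$ its equivariant version \cite{Segal}.

For a space $Y$ with a map to $S^1=\mathbb{R}/\Z$, let $\tilde Y$ be the induced infinite cyclic cover. Let $Y(a,b)\subseteq\tilde Y$ be the part over the open interval $(a,b)$. For $Y$ locally compact, the sum over the positive integers
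$$
   \mathbf K(Y)=\bigoplus_{R\ge1}K^*(Y(0,R))
$$
is a graded $\Z[x,y]$-module. Here $x$ is extension by zero from $(0,R)$ to $(0,R+1)$, and $y$ is translation to $(1,R+1)$ followed by extension by zero.

\begin{lemma}\label{rees}
If $Y$ is a compact \ANR, then $(xy)^c\,\mathbf K(Y)$ is finitely generated for some $c\ge1$.
\end{lemma}

\begin{proof}
First let $P$ be a finite simplicial complex, mapped simplicially to $S^1$ with $0$ as a vertex. For an open simplex $\sigma$ the module $\mathbf K(\sigma)$ is free of rank one. Since $\Z[x,y]$ is Noetherian, the long exact sequences show that $\mathbf K(P)$ is finitely generated.

Now choose a domination $Y\to P\to Y$ by a finite complex, and approximate $P\to Y\to S^1$ simplicially. The two maps of the domination, and the homotopy from the identity to their composite, lift to the cyclic covers. The lifts commute with translation, so they change the $\mathbb{R}$-coordinate by less than some integer $c_0$. Pulling back gives homomorphisms
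$$
   K^*(Y(0,R))\to K^*(P(-c_0,R+c_0))\to K^*(Y(-2c_0,R+2c_0))
$$
whose composite is extension by zero. So multiplication by $(xy)^{2c_0}$ on $\mathbf K(Y)$ factors, as a module map, through $\mathbf K(P)$. Its image is therefore finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notshape}(2)]
Suppose that $\Gamma=\Z_p$ acts on a compact \ANR\ $Z$ with fixed point set $X$. Write $T=T(S^2)$ and $T_i^\circ=T_i(S^2)\setminus S^1$.

\setcounter{step}{0}
\begin{step}
Passing to an \ANR\ over the circle.
\end{step}

The retraction $X\to A$ extends over a neighborhood of $X$ in $Z/\Gamma$. By (R3), $((Z\setminus X)/\Gamma)\times Q$ is the product of $Q$ with a locally finite complex. Let $U_0\subseteq Z\times Q$ be the union of $X\times Q$ and the preimage of a subcomplex containing all but finitely many simplices. It is an invariant compact neighborhood of $X\times Q$. It is locally an \ANR, hence an \ANR. If the subcomplex is small enough, the extended retraction gives an invariant map $U_0\to A$.

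Let $U$ be the pullback of $A'\to A$ under this map. Then $U$ is a compact \ANR\ with a $\Gamma$-action and an invariant map $U\to A'\to S^1$. Its fixed point set $F$ is the preimage of $X\times Q$. The lifted circle in $A'$ determines a copy of $T\times Q$ in $F$, on which the map to $S^1$ is the projection of the mapping torus. Each $T_i^\circ\times Q$ is open in $F$. We identify $T$ with $T\times\{\mathrm{pt}\}$.

\begin{step}
The homomorphisms $\lambda_i$.
\end{step}

The retraction $T\to S^1$ gives splittings
$$
   K^1(T(a,b))=K^1((a,b))\oplus\bigoplus_iK^1(T_i^\circ(a,b)),\qquad-\infty\le a<b\le\infty,
$$
compatible with translation and with extension by zero.

The space $\tilde T_i^\circ$ consists of $i$ doubly infinite strings of open $3$-cells, with an open $2$-cell between consecutive ones. So $K^1(\tilde T_i^\circ)$ has one generator for each $3$-cell and one relation for each $2$-cell. Consecutive generators in a string are equal, except at every $i$-th place, where one is $n$ times the other. Thus $K^1(\tilde T_i^\circ)\cong\Z[\frac1n]^i$, with the cells over $(0,1)$ as the standard basis. For a positive integer $R$, the image of $K^1(T_i^\circ(-R,R))$ is generated by the $3$-cells over $(-R,R)$, so it lies in $n^{-\lceil R/i\rceil}\Z^i$.

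Restriction and projection give a map $K^1(\tilde F)\to K^1(\tilde T_i^\circ)$. It is onto, because $T_i^\circ\times Q$ is open in $F$.

Let $L$ be a faithful one-dimensional complex representation of $\Gamma$, and let $\zeta$ be a primitive $p$-th root of unity. Map the representation ring $R(\Gamma)$ to $\Z[\zeta]$ by $L\mapsto\zeta$. We obtain
$$
   \lambda_i:K^1_\Gamma(\tilde U)\to K^1_\Gamma(\tilde F)=K^1(\tilde F)\otimes R(\Gamma)\to\Z[\tfrac1n,\zeta]^i .
$$
Let $v$ be the valuation of $\mathbb{Q}(\zeta)$ with $v(p)=1$, so that $v(1-\zeta)=\frac1{p-1}$. For a vector, let $v$ be the minimum over its coordinates. Put $e=1-L$. Then:
\begin{enumerate}
\item[(i)] $\lambda_i(em)=(1-\zeta)\lambda_i(m)$, and $\ker\lambda_i$ is invariant under translation.
\item[(ii)] Each class $m$ lies in $\ker\lambda_i$ for all but finitely many $i$.
\item[(iii)] If $m$ comes from $U(-R,R)$, then $v(\lambda_i(m))\ge-v(n)\lceil R/i\rceil$.
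\item[(iv)] $\lambda_i\neq0$ for every $i$.
\end{enumerate}
The first three are clear from the above. For (iv) we use the Localization Theorem \cite[Proposition~4.1]{Segal}. It says that every class in $K^1_\Gamma(\tilde F)$ extends over $\tilde U$ after multiplication by some element of $R(\Gamma)$ with nonzero image in $\Z[\zeta]$.

\begin{step}
Dividing by $e$.
\end{step}

Let $Y=(U\times S(L))/\Gamma$, where $S(L)$ is the unit circle of $L$. This is a compact \ANR, and it maps to $S^1$ by the invariant map on $U$. Let $\mathbf M=\bigoplus_RK^1_\Gamma(U(0,R))$. The Gysin sequence
$$
   K^1_\Gamma(U(0,R))\overset{e}\longrightarrow K^1_\Gamma(U(0,R))\longrightarrow K^1(Y(0,R))
$$
embeds $\mathbf M/e\mathbf M$ in $\mathbf K(Y)$. By Lemma~\ref{rees}, some $(xy)^c(\mathbf M/e\mathbf M)$ is generated by finitely many homogeneous elements. These give classes $z_1,\dots,z_r\in K^1_\Gamma(\tilde U)$ with the following property. If $m$ comes from $U(-R,R)$, then $m=z+em'$, where $z$ is an integral combination of translates of $z_1,\dots,z_r$, and $m'$ comes from $U(-R-c,R+c)$.

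By (ii) there is an $i>c(p-1)v(n)$ such that $\lambda_i$ vanishes on $z_1,\dots,z_r$. Any $m\in K^1_\Gamma(\tilde U)$ comes from some $U(-R,R)$. Applying the above property $l$ times and using (i), we get $\lambda_i(m)=(1-\zeta)^l\lambda_i(m_l)$, where $m_l$ comes from $U(-R-cl,R+cl)$. By (iii),
$$
   v(\lambda_i(m))\ \ge\ \frac{l}{p-1}-v(n)\Big\lceil\frac{R+cl}{i}\Big\rceil .
$$
By the choice of $i$, the right-hand side tends to infinity with $l$. So $\lambda_i=0$, contradicting (iv).
\end{proof}

Theorem~\ref{notshape} leaves open whether passing from finite-dimensional \AR's to $Q$ produces any new finite-dimensional Shapes.

\begin{question}\label{question}
Let $X$ be a finite-dimensional fixed point set of a homeomorphism of $Q$ of prime period $p$. Does $X$ have the Shape of a Smith continuum over $\Z_p$?
\end{question}

\section{Tool declaration}

The results and the text of this paper were produced by an AI language model. No proof depends on a computer calculation.

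\end{document}
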